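\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A computer-free proof of Kuperberg's six-cylinder conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a unit ball cannot be touched by seven infinite unit cylinders with
disjoint interiors. The two earlier proofs, one by Mati\'c and Radoi\v ci\'c and one by Glazyrin,
each depend on a program that subdivides a three-dimensional parameter space. The proof given here
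needs no computer. It consists of writing one explicit polynomial of degree four in two ways, and
the only non-elementary fact it quotes is the addition theorem for spherical harmonics.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Formulation}

By a \emph{unit cylinder} we mean the set of points of $\R^3$ within distance $1$ of a line, which
is called its axis. It \emph{touches} a ball if the two bodies meet and their interiors do not.
Cylinders with disjoint interiors are called \emph{non-overlapping}. The following statement was
conjectured by W.~Kuperberg \cite{K} and first proved by Mati\'c and Radoi\v ci\'c \cite{MR}.

\begin{theorem}\label{thm:main}
If $N$ pairwise non-overlapping unit cylinders touch a unit ball, then $N\le6$.
\end{theorem}

The bound is sharp. Surround a unit disk in the plane by six unit disks, and erect a cylinder over
each of the six. These cylinders touch the ball whose equatorial section is the central disk.

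The purpose of this paper is to prove Theorem~\ref{thm:main} in a way that can be checked completely
with pencil and paper.

\subsection{On the use of AI}

The argument was found and written by Claude, an AI model made by Anthropic. No numerical solver or
computer algebra system was used. Every calculation on which the proof depends appears in the text.

\subsection{History of the problem and overview of the literature}

The question dates from 1990. Heppes and Szab\'o \cite{HS} obtained $N\le8$, and Bra\ss{} and Wenk
\cite{BW} obtained $N\le7$; both arguments compare areas on a sphere. Six cylinders leave room to
spare: Firsching \cite{F} found that their common radius can exceed $1$, and Ogievetsky and Shlosman
\cite{OS} raised it to $(3+\sqrt{33})/8$.

Two proofs of Theorem~\ref{thm:main} appeared in 2026. Mati\'c and Radoi\v ci\'c \cite{MR} apply
Delsarte's method \cite{DGS} on the group $\SO(3)$, using its representations of degree at most
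four. Their certificate is a deposited table of integers, and its sign is verified by a program on
$2\,954\,984$ boxes. Glazyrin \cite{G} assigns a spherical quadrilateral to each cylinder and
bounds the total overlap of the quadrilaterals by means of Euler's formula. This also excludes seven
cylinders of radius $0.9978$, a refinement that we do not pursue. His reduction is short, but two of
its hypotheses, the connectedness of the differences of two quadrilaterals and a bound on their
common area, are again verified by a program that subdivides the space of relative positions.

Mati\'c, Radoi\v ci\'c and Spomer \cite{MRS} extend the computer-assisted method of \cite{MR} to
other radii. They also determine, without a computer, the largest possible radius of four cylinders.
That argument attaches an orthonormal frame to each axis and studies the inner products of
corresponding frame vectors. We borrow these frames.

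\subsection{What makes the proof short}

The use of a Delsarte bound of degree four on $\SO(3)$ is the idea of \cite{MR}. Our contribution is
a different certificate, for which both required properties can be seen directly. Its sign comes from
four quadratic inequalities satisfied by any two non-overlapping cylinders
(Proposition~\ref{prop:pair}), and this replaces the subdivision. Its positivity comes from three
vectors that add up to zero by Laplace's equation (Proposition~\ref{prop:positive}), and this
replaces the tables of representation matrices.

\section{The configuration space}\label{sec:config}

Place the center of the ball at the origin. The axes of the cylinders are at distance $2$ from the
origin and at distance at least $2$ from one another. After scaling by $\frac12$, they become $N$
lines tangent to the unit sphere, with pairwise distances at least $1$.

A \emph{frame} of a tangent line is a triple $(u,v,w)$, where $u$ is the point of tangency, $v$ is a
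unit vector along the line, and $w=u\times v$. It is a positively oriented orthonormal basis. For two
frames $(u,v,w)$ and $(u',v',w')$, possibly equal, we write
\[
a=u\cdot u',\qquad b=v\cdot v',\qquad c=w\cdot w' .
\]
These numbers form the diagonal of the matrix
\[
(r_{ij})=\begin{bmatrix}
u\cdot u'&u\cdot v'&u\cdot w'\\
v\cdot u'&v\cdot v'&v\cdot w'\\
w\cdot u'&w\cdot v'&w\cdot w'
\end{bmatrix}\in\SO(3).
\]

\begin{lemma}\label{lem:entries}
Any two frames satisfy
\begin{align*}
r_{12}r_{21}&=ab-c, & r_{12}^2+r_{21}^2&=1+c^2-a^2-b^2,\\
r_{13}r_{31}&=ac-b, & r_{13}^2+r_{31}^2&=1+b^2-a^2-c^2,\\
r_{23}r_{32}&=bc-a, & r_{23}^2+r_{32}^2&=1+a^2-b^2-c^2.
\end{align*}
\end{lemma}
\begin{proof}
Each entry of a rotation matrix equals its cofactor, so $c=ab-r_{12}r_{21}$. The first two rows and
the third column are unit vectors, so $a^2+b^2+r_{12}^2+r_{21}^2+(1-c^2)=2$. This proves the first
line, and the other two follow by permuting the indices.
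\end{proof}

\begin{proposition}\label{prop:pair}
If two tangent lines $\ell$ and $\ell'$ are at distance at least $1$, then the following four
quantities are non-negative:
\begin{align*}
E_1&=c(2b-c)-a(2-a), & E_3&=c(b+c)-a(1+a),\\
E_2&=(1+a)^2-(b+c)^2, & E_4&=(2b-c)(b+c)-3a(1+a).
\end{align*}
\end{proposition}
\begin{proof}
The last line of Lemma~\ref{lem:entries} gives
\[
(r_{23}-r_{32})^2=(1+a)^2-(b+c)^2,\qquad (r_{23}+r_{32})^2=(1-a)^2-(b-c)^2 .
\]
The first of these identities shows that $E_2\ge0$.

The formula for the distance between two lines can be written as
\[
|(u-u')\cdot(v\times v')|=\dist(\ell,\ell')\,|v\times v'| .
\]
In this form it also holds for parallel lines, where both sides vanish. We have
$(u-u')\cdot(v\times v')=w\cdot v'+v\cdot w'=r_{32}+r_{23}$ and $|v\times v'|^2=1-b^2$. Hence
$(1-a)^2-(b-c)^2\ge1-b^2$, which is $E_1\ge0$.

For the last two inequalities, note that $|u-u'|\ge\dist(\ell,\ell')\ge1$, so $a\le\frac12$. Put
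$m=3a$ and $n=2-a$, and let $s,t$ be the numbers $3c$ and $2b-c$, in either order. The inequalities
$a\le\frac12$, $E_1\ge0$ and $E_2\ge0$ become
\[
m\le n,\qquad st\ge mn,\qquad |s+t|\le m+n .
\]
We claim that
\begin{equation}\label{eq:st}
s(s+t)\ge m(m+n).
\end{equation}
If $|s|\ge|m|$, this is the sum of $s^2\ge m^2$ and $st\ge mn$. Suppose that $|s|<|m|$. From
$s^2+mn\le s(s+t)\le|s|(m+n)$ we get $(|s|-m)(|s|-n)\le0$, so $m\le|s|<|m|$. Thus $m$ is negative,
and $s(s+t)\ge-|m|(m+n)=m(m+n)$. This proves \eqref{eq:st}.

Since $s+t=2(b+c)$ and $m+n=2(1+a)$, inequality \eqref{eq:st} reads $6E_3\ge0$ when $s=3c$, and
$2E_4\ge0$ when $s=2b-c$.
\end{proof}

\section{Non-negative sums}\label{sec:positive}

In this section $(u_i,v_i,w_i)$, $i=1,\dots,N$, are arbitrary frames. For a polynomial $P(a,b,c)$
put
\[
S(P)=\sum_{i=1}^N\sum_{j=1}^N P(u_i\cdot u_j,\ v_i\cdot v_j,\ w_i\cdot w_j).
\]
The map $S$ is linear, and
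\begin{equation}\label{eq:low}
S(1)=N^2,\qquad S(a)=|u_1+\dots+u_N|^2\ge0 .
\end{equation}
We need similar inequalities in degrees $2$, $3$ and $4$. They come from the classical addition
theorem for spherical harmonics \cite[Theorem~2]{M}, which we state in homogeneous form, with the
Legendre polynomials scaled to be monic.

\begin{theorem}[Addition theorem]\label{thm:addition}
For $k=2,3,4$ there is a map $Y_k:\R^3\to\R^{2k+1}$, whose components are harmonic homogeneous
polynomials of degree $k$, such that for all $x,y\in\R^3$, with $p=x\cdot y$ and $q=|x|^2|y|^2$,
\[
Y_2(x)\cdot Y_2(y)=p^2-\tfrac13q,\qquad
Y_3(x)\cdot Y_3(y)=p^3-\tfrac35pq,\qquad
Y_4(x)\cdot Y_4(y)=p^4-\tfrac67p^2q+\tfrac3{35}q^2 .
\]
\end{theorem}

\begin{definition}\label{def:UVW}
Define the polynomials
\begin{align*}
U_2&=a^2-\tfrac13, & V_2&=b^2-\tfrac13,\\
U_3&=a^3-\tfrac35a, & V_3&=ab^2-\tfrac23bc-\tfrac1{15}a,\\
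U_4&=a^4-\tfrac67a^2+\tfrac3{35}, & V_4&=a^2b^2-abc+\tfrac17c^2-\tfrac1{70},
\end{align*}
and let $W_k$ be obtained from $V_k$ by exchanging $b$ and $c$.
\end{definition}

\begin{lemma}\label{lem:triangle}
For each $k\in\{2,3,4\}$ there are vectors $\mathbf U,\mathbf V,\mathbf W\in\R^{2k+1}$ such that
\[
\mathbf U+\mathbf V+\mathbf W=0,\qquad
S(U_k)=|\mathbf U|^2,\qquad S(V_k)=|\mathbf V|^2,\qquad S(W_k)=|\mathbf W|^2 .
\]
\end{lemma}
\begin{proof}
For $u,e\in\R^3$, let $D(u,e)$ be the coefficient of $s^2$ in $Y_k(u+se)$, divided by $\binom k2$.
This is a fixed multiple of the second derivative of $Y_k$ at $u$ in the direction $e$. Since $Y_k$
is harmonic, every frame satisfies
\begin{equation}\label{eq:laplace}
D(u,u)+D(u,v)+D(u,w)=0 .
\end{equation}
We will show that any two frames satisfy
\begin{equation}\label{eq:gram}
D(u,u)\cdot D(u',u')=U_k,\qquad D(u,v)\cdot D(u',v')=V_k,\qquad D(u,w)\cdot D(u',w')=W_k .
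\end{equation}
The lemma then follows from \eqref{eq:laplace} and \eqref{eq:gram}, with
$\mathbf U=\sum_iD(u_i,u_i)$, $\mathbf V=\sum_iD(u_i,v_i)$ and $\mathbf W=\sum_iD(u_i,w_i)$.

By homogeneity $D(u,u)=Y_k(u)$, so the first identity in \eqref{eq:gram} is
Theorem~\ref{thm:addition}. For the second, $\binom k2^2D(u,v)\cdot D(u',v')$ is the coefficient of
$s^2t^2$ in $Y_k(u+sv)\cdot Y_k(u'+tv')$. We apply Theorem~\ref{thm:addition} with
\[
p=a+r_{21}s+r_{12}t+bst,\qquad q=(1+s^2)(1+t^2).
\]
Write $[f]$ for the coefficient of $s^2t^2$ in $f$. Then $[p^2]=b^2$, $[q]=1$, $[pq]=a$ and
$[q^2]=4$. By the first line of Lemma~\ref{lem:entries},
\begin{align*}
[p^3]&=3ab^2+6b\,r_{12}r_{21}=9ab^2-6bc,\\
[p^4]&=6a^2b^2+24ab\,r_{12}r_{21}+6(r_{12}r_{21})^2=36a^2b^2-36abc+6c^2,\\
[p^2q]&=a^2+b^2+r_{12}^2+r_{21}^2=1+c^2 .
\end{align*}
Therefore
\[
\bigl[p^2-\tfrac13q\bigr]=V_2,\qquad
\bigl[p^3-\tfrac35pq\bigr]=9V_3,\qquad
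\bigl[p^4-\tfrac67p^2q+\tfrac3{35}q^2\bigr]=36V_4,
\]
as required. The third identity in \eqref{eq:gram} is the same calculation with $w,w'$ in place of
$v,v'$. It uses the second line of Lemma~\ref{lem:entries}, so $b$ and $c$ are exchanged.
\end{proof}

\begin{proposition}\label{prop:positive}
Let $k\in\{2,3,4\}$, and let $\alpha,\beta,\gamma$ be real numbers with $\alpha+\gamma>0$ and
$\alpha\gamma+\beta(\alpha+\gamma)\ge0$. Then
\[
S(\alpha U_k+\beta V_k+\gamma W_k)\ge0 .
\]
\end{proposition}
\begin{proof}
Take the vectors of Lemma~\ref{lem:triangle}. Since $|\mathbf V|=|\mathbf U+\mathbf W|$,
\[
(\alpha+\gamma)\bigl(\alpha|\mathbf U|^2+\beta|\mathbf V|^2+\gamma|\mathbf W|^2\bigr)
=|\alpha\mathbf U-\gamma\mathbf W|^2+\bigl(\alpha\gamma+\beta(\alpha+\gamma)\bigr)|\mathbf V|^2\ge0 .
\qedhere
\]
\end{proof}

\section{The certificate}\label{sec:cert}

The certificate is the polynomial
\begin{equation}\label{eq:F}
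\begin{split}
F(a,b,c)={}&(18a^2-29a-11)\,b^2+(144a^2+155a+55)\,c^2-(162a+84)\,bc\\
&-16a^4+37a^3+121a^2+65a-5 .
\end{split}
\end{equation}
We will bound $S(F)$ from above using Section~\ref{sec:config}, and from below using
Section~\ref{sec:positive}.

\subsection{The sign of the certificate}

\begin{lemma}\label{lem:upper}
If two tangent lines are at distance at least $1$, then $F(a,b,c)\le0$.
\end{lemma}
\begin{proof}
Put
\[
G_1=2(9a+8)^2,\qquad G_2=3(82a^2+35a+5),\qquad G_3=2(6a+1)^2,\qquad G_4=24(2a+1)^2 .
\]
All four are non-negative; for $G_2$ this holds because $35^2<4\cdot82\cdot5$. By
Proposition~\ref{prop:pair} it suffices to verify the identity
\begin{equation}\label{eq:first}
-3F=G_1E_1+G_2E_2+G_3E_3+G_4E_4 .
\end{equation}
As a polynomial in $b$ and $c$, the right-hand side contains only the monomials $b^2$, $c^2$, $bc$
and $1$. Their coefficients are, in this order,
\begin{align*}
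-G_2+2G_4&=-54a^2+87a+33,\\
-G_1-G_2+G_3-G_4&=-432a^2-465a-165,\\
2G_1-2G_2+G_3+G_4&=486a+252,\\
-a(2-a)G_1+(1+a)^2G_2-a(1+a)(G_3+3G_4)&=48a^4-111a^3-363a^2-195a+15 .
\end{align*}
Each is $-3$ times the corresponding coefficient in \eqref{eq:F}.
\end{proof}

\subsection{The sum over all pairs}

\begin{lemma}\label{lem:lower}
Any $N$ frames satisfy $S(F)\ge\frac{207}5N^2$.
\end{lemma}
\begin{proof}
Put
\[
F_4=-16U_4+18V_4+144W_4,\qquad F_3=37U_3-29V_3+155W_3,\qquad F_2=751U_2-221V_2+367W_2 .
\]
In each case $\alpha+\gamma>0$, and the values of $\alpha\gamma+\beta(\alpha+\gamma)$ are
\[
-16\cdot144+18\cdot128=0,\qquad 37\cdot155-29\cdot192=167,\qquad 751\cdot367-221\cdot1118=28539 .
\]
By Proposition~\ref{prop:positive}, the sums $S(F_4)$, $S(F_3)$ and $S(F_2)$ are non-negative.
Definition~\ref{def:UVW} gives
\begin{align*}
F_4&=-16a^4+18a^2b^2+144a^2c^2-162abc+\tfrac17\bigl(96a^2+144b^2+18c^2\bigr)-\tfrac{129}{35},\\
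F_3&=37a^3-29ab^2+155ac^2-84bc-\tfrac{153}5a,\\
F_2&=751a^2-221b^2+367c^2-299 .
\end{align*}
Comparing with \eqref{eq:F}, we obtain
\begin{equation}\label{eq:second}
F=F_4+F_3+\tfrac17F_2+\tfrac{478}5\,a+\tfrac{207}5 .
\end{equation}
It remains to apply $S$ to both sides and use \eqref{eq:low}.
\end{proof}

\subsection{The bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As explained in Section~\ref{sec:config}, the cylinders give $N$ tangent lines with pairwise distances
at least $1$. Choose a frame for each. In the sum $S(F)$, each of the $N$ terms with $i=j$ equals
$F(1,1,1)=288$, and all other terms are non-positive by Lemma~\ref{lem:upper}. Together with
Lemma~\ref{lem:lower}, this gives
\[
\tfrac{207}5N^2\le S(F)\le288N .
\]
Hence $N\le\frac{160}{23}<7$.
\end{proof}

\section{Where the certificate comes from}\label{sec:motivation}

The proof is complete, and this section only explains how the numbers were chosen.

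We look for $F$ in the form \eqref{eq:first}, where the $G_i$ are unknown non-negative quadratic
polynomials in $a$. For two parallel lines with the same direction vector we have $b=1$ and $c=a$.
Then $E_1=E_2=E_3=0$ and $E_4=2(1+a)(1-2a)$, so only $G_4$ matters. The choice $G_4=24(2a+1)^2$ gives
\[
F(a,1,a)=16(2a-1)(2a+1)^2(a+1).
\]
This is the standard polynomial with which Delsarte's method shows that the kissing number of the
plane is six.

Every $F$ of the form \eqref{eq:first} is a combination of fourteen monomials: $a^j$ with $j\le4$,
and $a^jb^2$, $a^jc^2$, $a^jbc$ with $j\le2$. To have an expansion like \eqref{eq:second}, it must lie
in the span of the eleven polynomials $1$, $a$, $U_k$, $V_k$, $W_k$. This imposes three linear
conditions, and they determine $G_2$ from $G_1$, $G_3$ and $G_4$. Only $G_1$ and $G_3$ are left to
choose. They were adjusted by trial until $G_2$ was non-negative, Proposition~\ref{prop:positive}
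applied in all three degrees, and the resulting bound was below $7$. We preferred small integers to
the best possible bound.

\end{document}
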